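\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}^2}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\defeq}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Condensation in three-dimensional quasilinear theory]{Relaxation and Spectral Condensation in the Three-Dimensional Quasilinear Theory of Plasma Waves}
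\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large-time behavior of the three-dimensional quasilinear system for plasma waves, for large data without symmetry and with wavenumbers in a shell. In one dimension, an unstable beam relaxes to a plateau supporting a continuous wave spectrum. A classical formal argument suggests that in three dimensions the waves die out instead. We prove that no plateau forms: the product of the spectrum and the density of resonant electrons tends to zero in measure. If the electrons have a tail $\eps|p|^{-5}$, however small, the spectrum itself tends to zero in measure. The wave energy, on the other hand, does not decay. It stays bounded below for every unstable Maxwellian beam seeded with small noise, and a narrow beam leaves an explicit fraction of its energy in the waves on time average. For beams with such a tail, the spectrum therefore condenses onto sets of vanishing volume. The results hold for all global weak solutions in a class that allows a spectral defect measure, and we prove that such solutions exist.
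\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the final state of a kinetic instability in the quasilinear theory of Vedenov, Velikhov, and Sagdeev~\cite{VVS} and Drummond and Pines~\cite{DP}. In the normalization of~\cite{HG}, the electron distribution $f(t,p)$ and the wave-energy spectrum $W(t,k)$, with $p,k\in\bbR^3$, solve
\begin{equation}\label{eq:system}
\begin{split}
\partial_t f&=\dv_p\Bigl(\Bigl[\int_{\bbR^3}W\,\hat k\otimes\hat k\;\delta_0(\omega(k)-k\cdot p)\,dk\Bigr]\nabla_p f\Bigr),\\
\partial_t W&=\Bigl[\int_{\bbR^3}(\hat k\cdot p)(\hat k\cdot\nabla_p f)\,\delta_0(\omega(k)-k\cdot p)\,dp\Bigr]W.
\end{split}
\end{equation}
Here $\hat k=k/|k|$, and $\omega(k)=(1+\lambda^2|k|^2)^{1/2}$ with $\lambda\ge0$ is the Bohm--Gross relation. See~\cite{BB} for the connection with the Vlasov--Poisson system.

\medskip\noindent
Label a wave by its direction $\theta=\hat k$ and its phase speed $s=\omega(k)/|k|$. The wave $y=(\theta,s)$ resonates with the electrons on the plane $H_y=\{p:\theta\cdot p=s\}$. We fix $\lambda<s_1<s_2<\infty$ and consider spectra supported in the shell
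\[
Y\defeq\bbS\times(s_1,s_2),
\]
a property that the evolution preserves. Put $u\defeq s|k|^4W$ and $a(s)\defeq s(s^2-\lambda^2)^{1/2}$. Then $W\,dk=(s/a)\,u\,d\theta\,ds$, and~\eqref{eq:system} becomes
\begin{equation}\label{eq:radon_form}
\begin{gathered}
\partial_t f=\dv(D[u]\nabla f),\qquad \partial_t u=a\,u\,\partial_sRf,\\
D[u](p)\defeq\int_{\bbS}u(\theta,\theta\cdot p)\,\theta\otimes\theta\,d\theta,\qquad Rf(y)\defeq\int_{H_y}f\,d\sigma .
\end{gathered}
\end{equation}
The Radon transform $Rf(y)$ is the density of electrons resonant with $y$. Electrons with $|p|<s_1$, which physically form the thermal core, meet no wave. We therefore consider $f$ only on $\Omega\defeq\{|p|>s_1\}$.

\medskip\noindent
In one dimension each wave resonates with a single momentum, and the system reduces to a scalar degenerate diffusion, as Ivanov and Rudakov observed~\cite{IR}. Porteous, Gamba, and Huang~\cite{PGH} use this reduction to obtain existence and smoothing from rough data. Huang and Gamba~\cite{HG} treat smooth data on a band of wavenumbers. They show that the solutions they construct converge as $t\to\infty$, with $W$ converging uniformly and with $f$ forming a plateau wherever the limiting spectrum is positive.

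In three dimensions there is no such reduction, and we know of no rigorous result on the large-time behavior. The classical discussion is that of Bernstein and Engelmann~\cite{BE}, who argued from the $H$-theorem that the plateau is peculiar to one dimension and that the waves otherwise disappear. Applied to~\eqref{eq:radon_form}, the reasoning is short. A stationary spectrum that is positive on an open set makes $f$ constant on a region of infinite volume, which is impossible if that region contains electrons. This leaves open what happens to a spectrum that becomes singular. The two-dimensional beam problem was studied numerically in~\cite{ATV}. Spectra concentrated on lines or surfaces are known in the physics literature as jets; see~\cite{BZM}, where they are produced by scattering off ions.

\medskip\noindent
We show that, for~\eqref{eq:system}, the classical picture is right about the plateau and wrong about the energy. No plateau forms, and for electrons with a suitable tail the spectrum tends to zero in measure (Theorem~\ref{thm:relaxation}). Yet the energy that a beam gives to the waves is never fully returned (Theorem~\ref{thm:persistence}). The spectrum must then condense (Corollary~\ref{cor:condensation}). So that these statements are not conditional on solvability, we also construct global solutions in the class to which they apply (Theorem~\ref{thm:existence}).

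\medskip\noindent
Some questions remain open here. We do not prove uniqueness, and we do not decide whether concentration can begin in finite time; our definition allows for it through a defect measure. We do not determine the shape of the condensate. Finally, without a tail we cannot exclude that some waves survive on planes that have been emptied of electrons.

\subsection{Notation}\label{subsec:notation}
We write $\jp p=(1+|p|^2)^{1/2}$, $dy=d\theta\,ds$, and $B_L=\{|p|<L\}$. Functions on $Y$ are extended by zero to $\bbS\times\bbR$. The adjoint of $R$ is
\[
R^*w(p)=\int_{\bbS}w(\theta,\theta\cdot p)\,d\theta,\qquad \int w\,Rg\,dy=\int g\,R^*w\,dp .
\]
Thus $D[w]=R^*(w\,\theta\otimes\theta)$. The properties of $R$ that we need are in Appendix~\ref{app:radon}. Constants may always depend on $\lambda,s_1,s_2$.

The tails we consider are the kappa distributions
\[
\phi(p)\defeq\eps\jp p^{-\alpha},\qquad 0\le\eps\le1,\quad 5\le\alpha\le6 .
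\]
The choice $\eps=0$ is allowed. For $\eps>0$ and $\alpha=5$, the mass and momentum of $\phi$ are finite but its kinetic energy diverges logarithmically. We therefore measure energy relative to $\phi$. With $m=1-2/\alpha$, set
\[
\Theta(r,p)\defeq\tfrac12\jp p^2(r-\phi)-\tfrac1{2m}\,\eps^{2/\alpha}(r^m-\phi^m),\qquad r\ge0,
\]
\[
\mc F(f)\defeq\int_\Omega\Theta(f(p),p)\,dp,\qquad S(f)\defeq\int_\Omega f\log f\,dp .
\]
For $\eps=0$, $\mc F$ is the kinetic energy plus half the mass. For $\eps>0$ it is an available energy in the spirit of Gardner~\cite{Gardner}, and it is the relative entropy familiar from fast diffusion~\cite{BBDGV}. The function $\Theta$ is nonnegative and convex in $r$, and
\begin{equation}\label{eq:theta_values}
\Theta(0,p)=\frac{\jp p^2\phi}{\alpha-2},\qquad \Theta(\phi+r,p)\le\tfrac12\jp p^2r\quad(r\ge0).
\end{equation}
For $\psi<\frac12\jp p^2$, maximizing in $r$ gives
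\[
\sup_{r\ge0}\,\bigl(\psi r-\Theta(r,p)\bigr)=\frac{\eps}{\alpha-2}\Bigl[(\jp p^2-2\psi)^{1-\alpha/2}-\jp p^{2-\alpha}\Bigr].
\]
By the mean value theorem,
\begin{equation}\label{eq:legendre}
\psi r\le\Theta(r,p)+8|\psi|\phi(p)\qquad\text{whenever }|\psi|\le\tfrac14\jp p^2 .
\end{equation}
Taking $\psi=\frac14\jp p^2$, and using $r\log r\ge-\jp pr-e^{-\jp p}$, we obtain
\begin{equation}\label{eq:moments}
f\le8\phi+4\jp p^{-2}\Theta(f,p),\qquad
\max\Bigl\{\int_\Omega\jp p^{3/2}f,\ -S(f)\Bigr\}\le C(1+\mc F(f)).
\end{equation}

\subsection{Main Results}\label{subsec:results}
Throughout, the initial data satisfy
\begin{equation}\label{eq:data}
\begin{gathered}
f_0=g_0+\phi,\qquad 0\le g_0\in L^\infty(\Omega),\qquad \jp p^2g_0\in L^1(\Omega),\\
0<u_0\in L^\infty(Y),\qquad \log u_0\in L^\infty_{loc}(Y).
\end{gathered}
\end{equation}
With $\eps=0$ this covers every bounded distribution of finite mass and energy. We put
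\[
N\defeq1+\norm{g_0}_\infty,\qquad E_0\defeq\int_\Omega\tfrac12\jp p^2g_0\,dp+\int_Y\frac sa\,u_0\,dy .
\]
Following the idea of DiPerna and Majda~\cite{DM}, we let a measure $\nu_t$ record any part of the spectrum that has already concentrated. On its resonant planes, the possibly undefined trace of $\theta\cdot\nabla f$ is replaced by a square-integrable function $v$.

\begin{definition}\label{defn:solution}
A \textbf{weak solution} of~\eqref{eq:radon_form} consists of functions $f(t,p)$, $u(t,y)$, $v(t,y,p)$ and a measurable family $(\nu_t)_{t\ge0}$ of nonnegative measures on $\overline Y$, with $\nu_0=0$, such that the following hold.
\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item $0\le f\le N$, the map $t\mapsto f(t)$ is weakly continuous in $L^1(\Omega)$, $f(0)=f_0$, and $\sqrt f\in L^2_{loc}([0,\infty);H^1_{loc}(\Omega))$.
\item $\int_{H_y}|\theta\cdot\nabla f|\,d\sigma$ belongs to $L^1_{loc}([0,\infty)\times Y)$, and for all $t$,
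\[
u(t,y)=u_0(y)\exp\Bigl(a(s)\int_0^t\gamma(\tau,y)\,d\tau\Bigr),\qquad \gamma\defeq\int_{H_y}\theta\cdot\nabla f\,d\sigma .
\]
\item For $\psi\in C^\infty_c(\bbR^3)$ and $0\le t_1<t_2$,
\[
\Bigl[\int_\Omega\psi f\Bigr]_{t_1}^{t_2}=-\int_{t_1}^{t_2}\Bigl(\int_\Omega D[u]\nabla f\cdot\nabla\psi\,dp+\int_{\overline Y}\int_{H_y}v\,\theta\cdot\nabla\psi\,d\sigma\,d\nu_t\Bigr)dt .
\]
\item Put $\mu_t\defeq u(t)\,dy+\nu_t$, and define the wave energy, wave momentum, and dissipation by
\begin{gather*}
\mc E(t)\defeq\int\frac sa\,d\mu_t,\qquad \mc P(t)\defeq\int\frac\theta a\,d\mu_t,\\
I(t)\defeq4\int_\Omega D[u]\nabla\sqrt f\cdot\nabla\sqrt f\,dp+\frac1N\int_{\overline Y}\int_{H_y}v^2\,d\sigma\,d\nu_t .
\end{gather*}
Then $\int_\Omega f(t)$ and $\int_\Omega pf(t)+\mc P(t)$ are constant, and for all $t$,
\[
\mc F(f(t))+\mc E(t)\le E_0,\qquad S(f(t))+\int_0^tI\le S(f_0).
\]
\end{enumerate}
\end{definition}

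When $\nu\equiv0$, the function $v$ plays no role. The definition then describes an ordinary weak solution that respects the conservation laws and the $H$-theorem, and $\mc E=\int W\,dk$. In particular it covers smooth solutions with enough decay to justify the formal identities.

\begin{theorem}[Global Existence]\label{thm:existence}
For all data satisfying~\eqref{eq:data}, there is a weak solution.
\end{theorem}

The next theorem holds for arbitrary data. Its first part fails in one dimension whenever a plateau of positive height forms.

\begin{theorem}[Relaxation Without a Plateau]\label{thm:relaxation}
Every weak solution has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\displaystyle\lim_{t\to\infty}\int_Y\frac{u(t)}{1+u(t)}\,\min\{Rf(t),1\}\,dy=0$.
\item If $\eps>0$, then, with $C$ depending only on $s_1$ and $s_2$,
\[
\limsup_{t\to\infty}\int_Y\frac{u(t)}{1+u(t)}\,dy\le C\,(\alpha-5)\,\frac{E_0}{\eps}.
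\]
In particular, if $\alpha=5$, then $W(t)\to0$ in measure.
\item Every weak $L^1$ limit point $\bar f$ of $T^{-1}\int_0^Tf\,dt$ as $T\to\infty$ is stable: for each $\theta$, the function $R\bar f(\theta,\cdot)$ is nonincreasing on $(s_1,s_2)$.
\end{enumerate}
\end{theorem}

We next consider beams with velocity $V$, where $|V|>s_1$.

\begin{theorem}[Persistence of Wave Energy]\label{thm:persistence}
Let $\ell\defeq|V|-s_1>0$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $s_1+\frac32\ell\le s_2$, then every weak solution satisfies
\[
\liminf_{T\to\infty}\frac1T\int_0^T\mc E\,dt\ge\frac{s_1}{\ell}\int_\Omega\Bigl(\frac{\ell^2}8-\frac{|p-V|^2}2\Bigr)g_0\,dp-C\bigl(\mc E(0)+\eps^{1/3}\bigr),
\]
where $C=C(V,N)$.
\item Let $g_0=c_0\exp(-|p-V|^2/2T_b)$ on $\Omega$, with any $c_0,T_b>0$. Let $u_0=\kappa\bar u$, where $\bar u$ is fixed and satisfies the conditions on $u_0$ in~\eqref{eq:data}. There are $\kappa_0,c,C>0$, and for each $\kappa\in(0,\kappa_0)$ a number $\eps_0>0$, with the following property. For all $\eps\in[0,\eps_0]$ and $\alpha\in[5,6]$, every weak solution satisfies
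\[
\mc E(t)\ge\frac{c}{\log(1/\kappa)}\qquad\text{for all }t\ge C\log(1/\kappa).
\]
\end{enumerate}
\end{theorem}

The bound in (i) is positive, for small noise and a small tail, as soon as the root-mean-square spread of the beam is below $\ell/2$. For a cold beam with $|V|=2s_1$, it is asymptotically one sixteenth of the beam energy. Both parts include the finite-energy case $\eps=0$. Combining the two theorems gives our main conclusion.

\begin{corollary}[Spectral Condensation]\label{cor:condensation}
Consider any weak solution with the data of Theorem~\ref{thm:persistence}(ii) and $0<\eps\le\eps_0$. Let $A_t\defeq\{y:u(t,y)>1\}$ and $1<q\le\infty$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\alpha=5$, then $|A_t|\to0$, while
\[
\liminf_{t\to\infty}\Bigl(\int_{A_t}\frac sa\,u(t)\,dy+\int\frac sa\,d\nu_t\Bigr)\ge\frac c{\log(1/\kappa)} .
\]
Hence either a defect appears at some finite time, or $\norm{W(t)}_{L^q}\to\infty$.
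\item If $5<\alpha\le6$, so that the energy is finite, and if $\nu\equiv0$, then
\[
\liminf_{t\to\infty}\norm{W(t)}_{L^q}\ge c'(\alpha-5)^{-(1-1/q)},
\]
with $c'>0$ independent of $\alpha$.
\end{enumerate}
For the data of Theorem~\ref{thm:persistence}(i) with $\eps>0$ and $\alpha=5$, one again has $|A_t|\to0$, and the lower bound stated there holds for the energy carried by $A_t$ and $\nu_t$.
\end{corollary}

\subsection{Strategy of Proof}\label{subsec:strategy}
The logarithm of the spectrum is linear in $\int_0^tf$. Averaging it over the waves resonant with a given electron, and applying Jensen's inequality, bounds the diffusion matrix from below on finite time intervals (Proposition~\ref{prop:elliptic}). This gives the compactness needed for Theorem~\ref{thm:existence} (Sections~\ref{sec:regularized} and~\ref{sec:existence}).

That bound is lost as $t\to\infty$. The limiting distribution then has no a priori regularity, and the surviving waves form a merely measurable set. The main step is a rigidity statement under these conditions (Proposition~\ref{prop:rigidity}): almost every surviving plane is empty of electrons. Its proof uses the gain of one derivative by $R^*$, an instance of velocity averaging~\cite{GLPS}, together with a blow-up at Lebesgue points. A set of empty planes of positive measure covers a fixed fraction of every large dyadic shell. Removing the tail from such a region costs too much energy, and Theorem~\ref{thm:relaxation} follows (Section~\ref{sec:relaxation}).

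For Theorem~\ref{thm:persistence} we use the frame of the beam (Section~\ref{sec:persistence}). In that frame, any heating of the electrons must be balanced by waves of negative energy. Linear stability forces heating in part (i), and entropy production forces it in part (ii).

\section{Regularized Problems}\label{sec:regularized}

\subsection{Uniform Estimates}
Let $\zeta_\delta$ be a standard radial mollifier supported in $B_\delta\subset\bbR^3$, and let $\eta_\delta\defeq R\zeta_\delta$. Then $\eta_\delta$ is an even mollifier in $s$, supported in $[-\delta,\delta]$, with $\eta_\delta\le C/\delta$ and $R(\zeta_\delta*g)=\eta_\delta*Rg$. Choose $g_0^\delta\in C_c^\infty(\Omega)$ with $0\le g_0^\delta\le\norm{g_0}_\infty$ and $g_0^\delta\to g_0$ in $L^1(\jp p^2dp)$. Let $\phi^\delta$ and $\Theta^\delta$ be defined as before with $\max\{\eps,\delta\}$ in place of $\eps$, and let $\mc F^\delta=\int\Theta^\delta$. For the regularized solutions, $f^\delta$ lives on all of $\bbR^3$, and all functionals of $f^\delta$ are integrals over $\bbR^3$. We solve
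\begin{equation}\label{eq:regularized}
\begin{aligned}
\partial_tf^\delta&=\dv\bigl((D[\eta_\delta*u^\delta]+\delta\,\mathrm{Id})\nabla f^\delta\bigr),&f^\delta(0)&=g_0^\delta+\phi^\delta,\\
\partial_tu^\delta&=a\,u^\delta\,\eta_\delta*\partial_sRf^\delta,&u^\delta(0)&=u_0 .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:classical}
For $0<\delta<1$, problem~\eqref{eq:regularized} has a global solution with $f^\delta$ classical, $0<f^\delta\le N$, and $\int f^\delta$ constant. On bounded time intervals, with constants depending on $\delta$, one has $f^\delta\ge c\phi^\delta$, and $f^\delta-\phi^\delta$ and its first two $p$-derivatives are $O(\jp p^{-\alpha-1})$.
\end{proposition}

\begin{proof}
The space $X=L^2(\jp p^4dp)$ embeds in $L^1$. Given $\tilde f\in C([0,T];X)$, we have $|\eta_\delta*\partial_sR\tilde f|\le C_\delta\norm{\tilde f}_{L^1}$. The second equation, with $\tilde f$ in place of $f^\delta$, therefore gives a bounded $u$ that depends on $\tilde f$ in a locally Lipschitz way. The matrix $D[\eta_\delta*u]$ is Lipschitz in $t$ and has bounded $p$-derivatives of all orders. The first equation is then linear and uniformly parabolic, and has a unique bounded classical solution~\cite[Ch.~IV]{LSU}. The energy estimate in $X$ shows that the resulting map is a contraction for small $T$. Positivity and conservation of mass keep the growth rate bounded, so the solution is global.

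The maximum principle gives $f^\delta\le N$, and comparison with $ce^{-Ct}\phi^\delta$ gives the lower bound. The difference $f^\delta-\phi^\delta$ has compactly supported data and a smooth source of size $O(\jp p^{-\alpha-1})$. Comparison with $\pm Ce^{Ct}\jp p^{-\alpha-1}$ and local Schauder estimates give its decay.
\end{proof}

This decay justifies the integrations by parts below. Let $\mc E^\delta$ and $\mc P^\delta$ be the energy and momentum of $u^\delta dy$, and let
\[
I^\delta\defeq\int\frac{D[\eta_\delta*u^\delta]\nabla f^\delta\cdot\nabla f^\delta}{f^\delta}\,dp .
\]

\begin{proposition}[Uniform Estimates]\label{prop:uniform}
The momentum $\int pf^\delta+\mc P^\delta$ is constant. For each $T$, uniformly in $t\le T$ as $\delta\to0$,
\[
\mc F^\delta(f^\delta(t))+\mc E^\delta(t)\le E_0+o(1),\qquad
\int_0^tI^\delta\le S(f^\delta(0))-S(f^\delta(t))\le C .
\]
\end{proposition}

\begin{proof}
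We drop the index $\delta$ and write $\gamma=\partial_sRf$ on $\bbS\times\bbR$. Testing with $p$ gives $\frac d{dt}\int pf=-\int\theta\,(\eta*u)\gamma\,dy=-\mc P'$. Testing with $\log f$ gives $\int_0^tI\le S(f(0))-S(f(t))$.

Let $X=\mc F+\mc E$. We test with $\partial_r\Theta(f,p)$, discard the term that is nonpositive by convexity, and use $\theta\cdot p=s$ on $H_y$. This gives
\[
X'\le\int\bigl(\eta*(su)-s\,\eta*u\bigr)\gamma\,dy+3\delta\int f\le\delta\int(\eta*u)|\gamma|\,dy+C\delta .
\]
Since $\eta*Rf\le C\delta^{-1}\int f$, the Cauchy--Schwarz inequality yields
\[
\int(\eta*u)|\gamma|\,dy\le I^{1/2}\Bigl(\int u\;\eta*Rf\,dy\Bigr)^{1/2}\le C\delta^{-1/2}(I\mc E)^{1/2}.
\]
By~\eqref{eq:moments}, $\int_0^tI\le C(1+X(t))$, and by~\eqref{eq:theta_values}, $X(0)\le E_0+o(1)$. Hence
\[
X(t)\le E_0+o(1)+C\delta^{1/2}\Bigl(1+t+X(t)+\int_0^tX\Bigr),
\]
and Gr\"onwall's lemma concludes the proof.
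\end{proof}

\begin{proposition}[Lower Bound on the Diffusion]\label{prop:elliptic}
For $T>0$ and $0<h<s_2-s_1$, there is $c>0$ such that, for all small $\delta$,
\[
D[\eta_\delta*u^\delta(t)](p)\ge c\,D[\one_Y](p)\qquad\text{if }t\le T\text{ and }|p|\ge s_1+h .
\]
\end{proposition}

\begin{proof}
Fix a nonzero $\chi\ge0$ in $C_c^\infty((s_1,s_1+h/2))$, and take $\delta$ small compared with the distance from its support to the endpoints. On $\bbS\times\bbR$ consider the probability measure
\[
d\Pi=Z^{-1}\,\frac{\chi(\theta\cdot p)\,\eta_\delta(z)}{a(\theta\cdot p-z)}\,d\theta\,dz .
\]
By Lemma~\ref{lem:radon}, $Z$ is comparable to $1/|p|$. Put $U(\theta,z)=u^\delta(t,\theta,\theta\cdot p-z)$ and $\Psi=\zeta_\delta*\zeta_\delta*\int_0^tf^\delta$. The second equation of~\eqref{eq:regularized} and the local lower bound on $u_0$ give
\[
\int\log U\,d\Pi\ge-C+Z^{-1}\int_{\bbS}\chi(\theta\cdot p)\,\partial_sR\Psi(\theta,\theta\cdot p)\,d\theta .
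\]
By~\eqref{eq:moments} and Proposition~\ref{prop:uniform}, $\Psi$ satisfies the hypotheses of Lemma~\ref{lem:kernel} uniformly in $\delta$ and $t\le T$. Therefore $\int\log U\,d\Pi\ge-C$.

Decompose a nonzero $\xi\in\bbR^3$ into components $\xi_\parallel,\xi_\perp$ along and across $p$, and set $Q(\xi)=|p|^{-2}|\xi_\parallel|^2+|\xi_\perp|^2$. On the circle $\theta\cdot p=s$ we can write $\theta\cdot\xi=A+B\cos\beta$, where
\[
|A|=s|\xi_\parallel|/|p|,\qquad B=(1-s^2/|p|^2)^{1/2}|\xi_\perp| .
\]
The mean of $\log|A+B\cos\beta|$ over $\beta$ is at least $\log(\frac12\max\{|A|,B\})$. For $s\in\operatorname{supp}\chi$ we have $\max\{|A|,B\}^2\ge cQ(\xi)$. Thus Jensen's inequality gives
\[
D[\eta_\delta*u^\delta]\xi\cdot\xi\ge cZ\int U\,(\theta\cdot\xi)^2d\Pi
\ge cZ\exp\int\log\bigl(U(\theta\cdot\xi)^2\bigr)d\Pi\ge\frac{c\,Q(\xi)}{|p|}.
\]
The same decomposition shows that $D[\one_Y]\xi\cdot\xi\le CQ(\xi)/|p|$.
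\end{proof}

\subsection{Compactness}

\begin{proposition}[Convergence to a Limit]\label{prop:limit}
There is a pair $(f,u)$ satisfying (W1) and (W2) such that, along a subsequence:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $f^\delta(t)\wto f(t)$ in $L^1(\bbR^3)$ for every $t$, and $f(t)=\phi$ on $B_{s_1}$;
\item $f^\delta\to f$ and $\nabla\sqrt{f^\delta}\wto\nabla\sqrt f$ in $L^2_{loc}([0,\infty)\times\Omega)$;
\item $u^\delta(t)\to u(t)$ in measure on $Y$ for every $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\psi\in C_c^\infty(\bbR^3)$, the integrals $\int_{H_y}|\nabla\psi|^2d\sigma$ are bounded in $y$. By Cauchy--Schwarz and Proposition~\ref{prop:uniform}, the functions $t\mapsto\int\psi f^\delta$ are therefore uniformly $\frac12$-H\"older on $[0,T]$. Together with $f^\delta\le N$ and~\eqref{eq:moments}, this gives the convergence in (1) and weak continuity of the limit. If $\psi$ is supported in $B_{s_1}$, only the viscous term acts for small $\delta$, so $f(t)=\phi$ there.

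The matrix $D[\one_Y]$ is continuous and positive definite on $\Omega$. By Proposition~\ref{prop:elliptic}, both $\sqrt{f^\delta}$ and $f^\delta$ are thus bounded in $L^2(0,T;H^1_{loc}(\Omega))$. The Aubin--Lions argument gives (2).

Let $Y_h=\bbS\times(s_1+h,s_2)$. Proposition~\ref{prop:elliptic} and the bound $R^*\one_Y\le C/|p|$ give, for all $L>0$,
\begin{equation}\label{eq:far_field}
\int_0^T\!\!\int_{Y_h}\int_{H_y\setminus B_L}|\theta\cdot\nabla f^\delta|
\le C\int_0^T(I^\delta)^{1/2}\Bigl(\int_{|p|>L}f^\delta R^*\one_Y\Bigr)^{1/2}dt\le CL^{-1/2}.
\end{equation}
The same bound holds for $f$ by lower semicontinuity, which gives the integrability in (W2). Define $u$ by the formula in (W2).

For each $t$, $\int_0^t\nabla f^\delta$ converges weakly to $\int_0^t\nabla f$ in $L^2(\{s_1+h<|p|<L\})$. Since $R:L^2(B_L)\to L^2(Y)$ is compact, the contribution of $B_L$ to $\int_0^t\partial_sRf^\delta$ converges in $L^2(Y_h)$. The remainder is controlled by~\eqref{eq:far_field}. Hence $\int_0^t\partial_sRf^\delta\to\int_0^t\gamma$ in $L^1(Y_h)$ for every $h$. It follows that $\log u^\delta(t)\to\log u(t)$ in $L^1_{loc}(Y)$, which proves (3).
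\end{proof}

\section{Existence of Weak Solutions}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take the limit of Proposition~\ref{prop:limit}. By Fatou's lemma, $u\in L^\infty(0,\infty;L^1(Y))$. By dominated convergence, $\min\{u^\delta,u\}\to u$ in $L^1((0,T)\times Y)$. Along a further subsequence, $(u^\delta-u)_+\,dy\,dt$ converges weakly-$*$ to a nonnegative measure $\nu_t\,dt$ on $[0,\infty)\times\overline Y$. Write
\[
\eta_\delta*u^\delta=A^\delta+B^\delta,\qquad A^\delta\defeq\eta_\delta*\min\{u^\delta,u\},\quad B^\delta\defeq\eta_\delta*(u^\delta-u)_+ .
\]
Then $A^\delta\to u$ in $L^1$ on bounded time intervals, and $B^\delta\,dy\,dt\wto\nu_t\,dt$.

We work on the set $\{(t,y,p):p\in H_y\}$ with the measure $d\sigma\,dy\,dt$. The functions
\[
X^\delta\defeq2\sqrt{A^\delta}\;\theta\cdot\nabla\sqrt{f^\delta},\qquad Z^\delta\defeq2\sqrt{B^\delta}\;\theta\cdot\nabla\sqrt{f^\delta}
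\]
satisfy $\norm{X^\delta}_t^2+\norm{Z^\delta}_t^2=\int_0^tI^\delta$, where $\norm\cdot_t$ is the $L^2$ norm over times in $(0,t)$.

\emph{The regular flux.} Proposition~\ref{prop:limit}(2) and the strong convergence of $\sqrt{A^\delta}$ identify the weak $L^2$ limit of $X^\delta$ as $2\sqrt u\,\theta\cdot\nabla\sqrt f$. For $\psi\in C_c^\infty(\bbR^3)$, the factor $\sqrt{A^\delta f^\delta}\,\theta\cdot\nabla\psi$ converges strongly in $L^2$. The product therefore converges to the first term on the right of (W3).

\emph{The defect flux.} Let $\Xi(t,y,p)$ be continuous and compactly supported, and let it vanish after time $t_0$. Then $\int_{H_y}\Xi^2d\sigma$ is continuous in $(t,y)$, and
\[
\Bigl|\iiint B^\delta\,(\theta\cdot\nabla f^\delta)\,\Xi\,d\sigma\,dy\,dt\Bigr|^2\le N\norm{Z^\delta}_{t_0}^2\iiint B^\delta\,\Xi^2\,d\sigma\,dy\,dt .
\]
By the Riesz representation theorem, a subsequence of the measures $B^\delta(\theta\cdot\nabla f^\delta)\,d\sigma\,dy\,dt$ converges to $v\,d\sigma\,d\nu_t\,dt$, where for every $t_0$
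\[
\frac1N\int_0^{t_0}\!\!\iint v^2\,d\sigma\,d\nu_t\,dt\le\liminf_{\delta\to0}\norm{Z^\delta}_{t_0}^2 .
\]
The viscous term $\delta\int f^\delta\Delta\psi$ tends to zero. We obtain (W3), first in distributions in time and then for all $t_1<t_2$ by weak continuity. We also obtain $\int_0^tI\le\liminf\int_0^tI^\delta$.

\emph{The conservation laws.} The moment bound in~\eqref{eq:moments} gives convergence of the mass and momentum of $f^\delta(t)$, weak lower semicontinuity of $S$, and convergence of $S(f^\delta(0))$. The integrands $\Theta^\delta\ge0$ are convex and converge locally uniformly, so $\mc F(f(t))\le\liminf\mc F^\delta(f^\delta(t))$. The ball $B_{s_1}$, where $f=\phi$, contributes only constants. Proposition~\ref{prop:uniform} now gives (W4) for almost every $t$. For $t=0$ and for $t$ in the exceptional null set, redefine $\mu_t$ as any weak-$*$ limit point of $u^\delta(t)\,dy$. This limit dominates $u(t)\,dy$ by Fatou's lemma, and (W4) then holds at those times too.
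\end{proof}

\section{Relaxation}\label{sec:relaxation}

From now on we consider an arbitrary weak solution. We record three consequences of Definition~\ref{defn:solution}. First, by (W4) and~\eqref{eq:moments},
\begin{equation}\label{eq:global_bounds}
\sup_{t\ge0}\Bigl(\int_\Omega\jp p^{3/2}f(t)+\mu_t(\overline Y)\Bigr)\le C(1+E_0),\qquad\int_0^\infty I\,dt<\infty .
\end{equation}
Second, (W3) and Cauchy--Schwarz give, for $\psi\in C_c^\infty(\bbR^3)$,
\begin{equation}\label{eq:slow}
\Bigl|\int_\Omega\psi\,(f(t_2)-f(t_1))\Bigr|^2\le C_\psi NE_0\,(t_2-t_1)\int_{t_1}^{t_2}I\,dt .
\end{equation}
Third, let $0\le b\in C_c^\infty(Y)$, and let $\psi_b\defeq-R^*(\partial_sb)$, a smooth bounded function. Since $\dv R^*(b\theta)=-\psi_b$, integration by parts gives $\int b\gamma\,dy=\int\psi_bf\,dp$ for almost every $t$. The cutoff at infinity is removed using (W2) and $f\in L^1$. As $\log u\le u$, we find
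\begin{equation}\label{eq:log_identity}
\int_0^T\!\!\int_\Omega\psi_bf\,dp\,dt=\int_Y\frac ba\log\frac{u(T)}{u_0}\,dy\le C_bE_0+\int_Y\frac ba\log\frac1{u_0}\,dy .
\end{equation}

\subsection{Rigidity of Limit States}

\begin{proposition}[Surviving Planes Are Empty]\label{prop:rigidity}
Let $f_n\in H^1_{loc}(\Omega)$ with $0\le f_n\le N$, and let $0\le w_n\le1$ on $Y$. Suppose that $f_n\wto f$ and $w_n\wto w$ weakly-$*$, that $f\in L^1(\Omega)$, and that
\[
\int_\Omega D[w_n]\nabla f_n\cdot\nabla f_n\,dp\to0 .
\]
Then $w\,Rf=0$ almost everywhere on $Y$.
\end{proposition}

\begin{proof}
\emph{Step 1: $f$ is locally constant where the diffusion is nondegenerate.}
By Lemma~\ref{lem:radon}, the entries of $D[w_n]$ are bounded in $L^\infty\cap H^1_{loc}$. Hence $\rho_n\defeq\det D[w_n]$ converges to $\rho\defeq\det D[w]$, strongly in $L^2_{loc}$ and weakly in $H^1_{loc}$.

Since $0\le D[w_n]\le4\pi\,\mathrm{Id}$, we have $\rho_n^2|\xi|^2\le CD[w_n]\xi\cdot\xi$. Thus $\rho_n\nabla f_n\to0$ in $L^2(\Omega)$. It follows that $\rho_nf_n$ is bounded in $H^1_{loc}(\Omega)$, and so converges strongly in $L^2_{loc}$ to $\rho f$. We may therefore pass to the limit in
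\[
\nabla(\rho_n^2f_n)=\rho_n^2\nabla f_n+2(\rho_nf_n)\nabla\rho_n .
\]
We obtain $\rho^2f\in H^1_{loc}(\Omega)$ and $\nabla(\rho^2f)=f\,\nabla(\rho^2)$.

Fix any direction. On almost every line in that direction, $\rho$ and $\rho^2f$ have locally absolutely continuous representatives. By the quotient rule, \emph{$f$ is a.e.\ constant on each interval of such a line on which $\rho>0$.}

We also note that
\begin{equation}\label{eq:det_bound}
\rho\ge c\,(R^*w)^9\qquad\text{a.e.}
\end{equation}
Indeed, put $M=R^*w(p)$ and let $|\xi|=1$. The band $\{|\theta\cdot\xi|<M/8\pi\}$ has area $M/2$. Since $w\le1$, it follows that $D[w](p)\xi\cdot\xi\ge\frac M2(M/8\pi)^2$.

\smallskip
\emph{Step 2: the diffusion is nondegenerate along most lines near a typical plane.}
Let $y_0=(\theta_0,s_0)\in Y$ be a Lebesgue point of $w$ with $w_0\defeq w(y_0)>0$. Suppose also that $s_0$ is a Lebesgue point of $Rf(\theta_0,\cdot)$ and of $R(f\one_{B_j})(\theta_0,\cdot)$ for every $j\in\mathbb N$, and that $Rf(y_0)<\infty$. Almost every point of $\{w>0\}$ has these properties. Choose coordinates in which $\theta_0=e_3$. Fix $L>1$, put $K=s_2+2L+2$, and for small $r$ let
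\begin{align*}
Q_r&\defeq\{|p_1|<L,\ |p_2|<L,\ |p_3-s_0|<r\}\subset\Omega,\\
Y_r&\defeq\{|\theta-\theta_0|<r,\ |s-s_0|<Kr\}\subset Y .
\end{align*}
If $p\in Q_r$ and $|\theta-\theta_0|<r$, then $(\theta,\theta\cdot p)\in Y_r$. The cap $\{|\theta-\theta_0|<r\}$ has area $\pi r^2$. With $d_r\defeq(w-w_0)\one_{Y_r}$, we therefore have
\begin{equation}\label{eq:cap}
R^*w\ge\pi r^2w_0+R^*d_r\quad\text{on }Q_r,\qquad\norm{d_r}_{L^2}^2=o(r^3).
\end{equation}
Cauchy--Schwarz on the cap gives
\[
\int_{Q_r}|R^*d_r|^2\le\pi r^2\int_{Q_r}R^*(d_r^2)\le C_Lr^2\norm{d_r}_{L^2}^2=o(r^5).
\]
On $Y_r$ we have $|\theta_1|\le r$. Hence Lemma~\ref{lem:radon} gives the same bound for the derivative along the plane:
\[
\int_{Q_r}|\partial_1R^*d_r|^2\le8\pi^2\norm{\theta_1d_r}_{L^2}^2=o(r^5).
\]
By the one-dimensional Sobolev inequality in $p_1$,
\[
\int_{|p_2|<L}\int_{|p_3-s_0|<r}\ \operatorname*{ess\,sup}_{|p_1|<L}|R^*d_r|^2\,dp_3\,dp_2=o(r^5).
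\]
Outside a set of $(p_2,p_3)$ of measure $o(r)$, we thus have $|R^*d_r|\le\frac12\pi r^2w_0$ a.e.\ on the segment $|p_1|<L$. By~\eqref{eq:cap}, \eqref{eq:det_bound}, and continuity along lines, $\rho>0$ everywhere on almost every such segment. By Step~1, $f$ is constant on it.

\smallskip
\emph{Step 3: conclusion.}
Let $j<L$. A segment on which $f$ is constant carries the fraction $j/L$ of its mass in $|p_1|<j$. The other segments carry total mass $o(r)$. Hence
\[
\int_{Q_r\cap B_j}f\le\frac jL\int_{Q_r}f+o(r).
\]
Dividing by $2r$ and letting $r\to0$ gives $R(f\one_{B_j})(y_0)\le(j/L)\,Rf(y_0)$. Let $L\to\infty$, and then $j\to\infty$. We conclude that $Rf(y_0)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:relaxation}}

\begin{proof}
Put $w(t)=u(t)/(1+u(t))$, and let $t_n\to\infty$. By~\eqref{eq:global_bounds}, after passing to a subsequence, $w(t_n)\wto w_\infty$ weakly-$*$ and $f(t_n)\wto f_\infty$ weakly in $L^1$. Choose $\tau_n\in(t_n,t_n+1)$ with $I(\tau_n)\to0$ and $\sqrt{f(\tau_n)}\in H^1_{loc}(\Omega)$.

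By~\eqref{eq:slow}, $f(\tau_n)\wto f_\infty$ as well. By (W2), $|\partial_tw|\le C\sqrt u\,|\gamma|$. Cauchy--Schwarz, first on $H_y$ and then on $Y$, gives
\[
\int_Y|\partial_tw|\,dy\le CI^{1/2}\Bigl(\int_YRf\,dy\Bigr)^{1/2}\le CI^{1/2}.
\]
Hence $w(\tau_n)\wto w_\infty$. Since $w\le u$ and $f\le N$,
\[
\int_\Omega D[w(\tau_n)]\nabla f(\tau_n)\cdot\nabla f(\tau_n)\,dp\le N\,I(\tau_n)\to0 .
\]
Proposition~\ref{prop:rigidity} now yields
\begin{equation}\label{eq:complementarity}
w_\infty\,Rf_\infty=0\quad\text{a.e.\ on }Y .
\end{equation}

\emph{(i).} The operator $R:L^2(B_L)\to L^2(Y)$ is compact, and the mass outside $B_L$ is uniformly small for large $L$. Therefore $Rf(t_n)\to Rf_\infty$ in $L^1(Y)$. The integral in (i) thus converges along $t_n$ to $\int w_\infty\min\{Rf_\infty,1\}\,dy=0$. As the sequence was arbitrary, (i) follows.

\emph{(ii).} By~\eqref{eq:complementarity}, $\int f_\infty R^*w_\infty\,dp=0$. So $f_\infty=0$ a.e.\ on $G\defeq\{R^*w_\infty>0\}$. By convexity $\mc F(f_\infty)\le E_0$, and~\eqref{eq:theta_values} gives
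\[
\int_G\jp p^{2-\alpha}\,dp\le4E_0/\eps .
\]
By Lemma~\ref{lem:radon}, $|p|\,R^*w_\infty\le2\pi(s_2-s_1)\one_G$. On each plane $H_y$, the area element for radial functions is $2\pi r\,dr$ with $r=|p|$. Therefore
\[
\frac{CE_0}\eps\ge\int_{|p|>s_2}\jp p^{2-\alpha}|p|\,R^*w_\infty\,dp=2\pi\int_Yw_\infty\,dy\int_{s_2}^\infty r^2\jp r^{2-\alpha}dr .
\]
The last integral is infinite for $\alpha=5$, and at least $c/(\alpha-5)$ for $5<\alpha\le6$. Since $\int w(t_n)\to\int w_\infty$, this proves (ii).

\emph{(iii).} Dividing~\eqref{eq:log_identity} by $T$ gives $\int\psi_b\bar f\le0$ for all $0\le b\in C_c^\infty(Y)$. Take $b=b_1(\theta)b_2(s)$. The map $\theta\mapsto\int b_2'(\theta\cdot p)\bar f\,dp$ is continuous, so
\begin{equation}\label{eq:stability}
\int_\Omega b_2'(\theta\cdot p)\,\bar f(p)\,dp\ge0\qquad\text{for every }\theta\in\bbS .
\end{equation}
This is (iii). By dominated convergence, \eqref{eq:stability} extends to every Lipschitz $b_2\ge0$ supported in $[s_1,s_2]$.
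\end{proof}

\section{Persistence and Condensation}\label{sec:persistence}

\subsection{The Frame of the Beam}
In the frame moving with velocity $V$, the wave energy is $-\mc W(t)$, where
\begin{equation}\label{eq:W_define}
\mc W(t)\defeq V\cdot\mc P(t)-\mc E(t)=\int\frac{V\cdot\theta-s}{a}\,d\mu_t\le\frac{\ell}{s_1}\,\mc E(t).
\end{equation}
Also $|\mc W(0)|\le C\mc E(0)$. Our lower bounds are proved for $\mc W$. They therefore place the persistent energy in the Cherenkov region $\{V\cdot\theta\ge s\}$.

\begin{lemma}\label{lem:frame}
Let $\psi$ be measurable, with $\psi\le\frac12|p-V|^2$ and $|\psi|\le C\jp p$. Then, for all $t$,
\[
\mc W(t)\ge\int_\Omega\psi f(t)-\int_\Omega\tfrac12|p-V|^2g_0+\mc W(0)-C_\psi\eps^{1/3},
\]
where $C_\psi$ depends only on $\psi$, $V$, and $N$.
\end{lemma}

\begin{proof}
Let $\Lambda(p)=V\cdot p+\frac12(1-|V|^2)$, so that $\frac12|p-V|^2+\Lambda=\frac12\jp p^2$. The function $\tilde\psi=\psi+\Lambda$ is at most $\frac12\jp p^2$ and grows at most linearly. Choose a ball outside which $|\tilde\psi|\le\frac14\jp p^2$. Outside this ball we apply~\eqref{eq:legendre}. Inside it we use $\Theta(f,p)\ge\frac12\jp p^2f-CN\eps^{1/3}$. With (W4), this gives
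\[
\int_\Omega\tilde\psi f(t)\le\mc F(f(t))+C\eps^{1/3}\le\int_\Omega\tfrac12\jp p^2g_0+\mc E(0)-\mc E(t)+C\eps^{1/3}.
\]
Conservation of mass and momentum gives
\[
\int_\Omega\Lambda f(t)=\int_\Omega\Lambda g_0+O(\eps)+V\cdot\mc P(0)-V\cdot\mc P(t).
\]
Subtracting proves the lemma.
\end{proof}

\subsection{Narrow Beams}
The following test function expresses the fact that a monotone density cannot be concentrated far from its endpoint. It is a version of the moment inequalities for unimodal laws in~\cite{JR}.

\begin{proof}[Proof of Theorem~\ref{thm:persistence}(i)]
Let $e=V/|V|$ and $J=[s_1,s_1+\frac32\ell]$, and define
\[
b_2(s)\defeq\tfrac16(s-s_1)\bigl(s-s_1-\tfrac32\ell\bigr)^2\,\one_J(s).
\]
This function is nonnegative, Lipschitz, and supported in $[s_1,s_2]$. On $J$ we have $b_2'(s)=\frac12(s-|V|)^2-\frac18\ell^2$. Off $J$ we have $|s-|V||\ge\ell/2$. Hence the bounded function
\[
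\psi(p)\defeq\tfrac18\ell^2+b_2'(e\cdot p)
\]
satisfies $\psi\le\frac12|p-V|^2$. The time averages of $f$ are weakly precompact in $L^1$. So~\eqref{eq:stability} and conservation of mass give
\[
\liminf_{T\to\infty}\frac1T\int_0^T\!\!\int_\Omega\psi f\,dp\,dt\ge\frac{\ell^2}8\int_\Omega g_0 .
\]
Averaging Lemma~\ref{lem:frame} in time and using~\eqref{eq:W_define} completes the proof.
\end{proof}

\subsection{Maxwellian Beams}

\begin{proof}[Proof of Theorem~\ref{thm:persistence}(ii)]
Put $\Delta(t)=\int_0^tI$. We may assume $\kappa\le\frac12$. Then $N$ and $E_0$ are bounded independently of $\kappa$, $\eps$, and $\alpha$.

\emph{Step 1: the instability produces entropy.}
On $Y$ we have $\partial_sRg_0=T_b^{-1}(V\cdot\theta-s)Rg_0$. This is positive on the open set $Y\cap\{V\cdot\theta>s\}$, which is nonempty because $|V|>s_1$. Fix a nonzero $b\ge0$ in $C_c^\infty$ of that set. There is $m_0>0$ such that, for small $\eps$,
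\[
\int_\Omega\psi_bf_0=\int_Yb\,\partial_sRg_0\,dy+O(\eps)\ge3m_0 .
\]
By~\eqref{eq:log_identity}, $\int_0^T\!\int\psi_bf\le C_1\log(1/\kappa)$ for every $T$. Set $T_\kappa=C_1m_0^{-1}\log(1/\kappa)$. Then $\int\psi_bf(t_*)\le m_0$ for some $t_*\le T_\kappa$.

By~\eqref{eq:global_bounds}, we can cut off $\psi_b$ outside a fixed ball while changing $\int\psi_bf(t)$ by at most $m_0/2$ at all times. Applying~\eqref{eq:slow} on $(0,t_*)$ to the truncated function gives $m_0^2\le CT_\kappa\Delta(T_\kappa)$. Thus
\begin{equation}\label{eq:entropy_produced}
\Delta(t)\ge\frac{c_1}{\log(1/\kappa)}\qquad\text{for }t\ge T_\kappa .
\end{equation}

\emph{Step 2: entropy production heats the beam.}
For $n\in\mathbb N$ let
\[
\psi_n\defeq\min\{\tfrac12|p-V|^2,\ n\jp p\},\qquad g_n\defeq c_0e^{-\psi_n/T_b}.
\]
Integrate the inequality $f\log(f/g_n)\ge f-g_n$ over $\Omega$, and use the entropy inequality in (W4). We obtain
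\[
\int_\Omega\psi_nf(t)\ge T_b\Delta(t)+T_b\Bigl(-S(f_0)+(1+\log c_0)\int_\Omega f_0-\int_\Omega g_n\Bigr).
\]
As $n\to\infty$, $\int g_n\to\int g_0$. As $\eps\to0$, $\int f_0\to\int g_0$ and $S(f_0)\to S(g_0)$, uniformly in $\alpha$. The latter holds because $r\log r$ is $\frac34$-H\"older on $[0,N]$ and $\jp p^{-15/4}$ is integrable. The last term in the display therefore tends to
\[
T_b\Bigl(-S(g_0)+\log c_0\int_\Omega g_0\Bigr)=\int_\Omega\tfrac12|p-V|^2g_0 .
\]
Given $\kappa$, first fix $n$ large, and then fix $\eps_0$ small. Lemma~\ref{lem:frame} with $\psi=\psi_n$ then gives, for $\eps\le\eps_0$ and all $t$,
\[
\mc W(t)\ge T_b\Delta(t)+\mc W(0)-\kappa\ge T_b\Delta(t)-C\kappa .
\]
For small $\kappa$, the term $C\kappa$ is less than half of $T_bc_1/\log(1/\kappa)$. Now~\eqref{eq:entropy_produced} and~\eqref{eq:W_define} prove the claim.
\end{proof}

\subsection{Condensation}

\begin{proof}[Proof of Corollary~\ref{cor:condensation}]
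Let $\beta(t)=\int_Yu/(1+u)\,dy$. Then
\[
|A_t|\le2\beta(t),\qquad\int_{Y\setminus A_t}u(t)\,dy\le2\beta(t).
\]
If $\alpha=5$, then $\beta(t)\to0$ by Theorem~\ref{thm:relaxation}(ii). The energy outside $A_t$ thus tends to zero, and the lower bounds of Theorem~\ref{thm:persistence} pass to $A_t$ and $\nu_t$.

Suppose now that $\nu\equiv0$. For large $t$ we have $\int_Yu(t)\ge c_2>0$, with $c_2$ independent of $\alpha$. If $\beta(t)\le c_2/4$, H\"older's inequality on $A_t$ gives
\[
\norm{u(t)}_{L^q}\ge\tfrac12c_2\,(2\beta(t))^{-(1-1/q)} .
\]
If $\beta(t)>c_2/4$, H\"older's inequality on $Y$ gives the same bound with a different constant. The $L^q$ norms of $u$ and $W$ are comparable on the shell. The remaining assertions now follow from Theorem~\ref{thm:relaxation}(ii).
\end{proof}

\appendix
\section{Estimates for the Radon Transform}\label{app:radon}

The first lemma is classical; see, for example,~\cite[Ch.~II]{Natterer}.

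\begin{lemma}\label{lem:radon}
For bounded measurable $\chi$ and $p\ne0$,
\[
\int_{\bbS}\chi(\theta\cdot p)\,d\theta=\frac{2\pi}{|p|}\int_{-|p|}^{|p|}\chi(s)\,ds .
\]
In particular, $R^*\one_Y\le2\pi(s_2-s_1)/|p|$. For $w\in L^2(Y)$,
\[
\norm{R^*w}_{L^2(B_L)}\le2\pi L\norm w_{L^2},\qquad\norm{\partial_jR^*w}_{L^2(\bbR^3)}^2\le8\pi^2\norm{\theta_jw}_{L^2}^2 .
\]
Consequently $R^*:L^2(Y)\to L^2(B_L)$ and $R:L^2(B_L)\to L^2(Y)$ are compact.
\end{lemma}

\begin{proof}
The first identity follows by using spherical coordinates about $p$. Next, $|R^*w|^2\le4\pi R^*(w^2)$ and $\sigma(H_y\cap B_L)\le\pi L^2$, which gives the $L^2$ bound. For $g\in C_c^\infty(\bbR^3)$, the Fourier transform of $Rg(\theta,\cdot)$ is $r\mapsto\hat g(r\theta)$. Plancherel's theorem therefore gives $\norm{\partial_sRg}_{L^2(\bbS\times\bbR)}^2=8\pi^2\norm g_{L^2}^2$. The gradient bound follows by duality from
\[
\int R^*w\,\partial_jg\,dp=\int\theta_jw\,\partial_sRg\,dy .
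\]
Compactness follows from Rellich's theorem and by taking adjoints.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\chi\in C_c^\infty((s_1,s_2))$. Let $\Psi$ be the convolution of an $L^1$ function with a smooth compactly supported function, and suppose that
\[
0\le\Psi\le M,\qquad\Psi\le M\jp{\cdot}^{-5}+\Psi_1,\qquad\Psi_1\ge0,\qquad\int\jp q^2\Psi_1\,dq\le M .
\]
Then, for $|p|\ge s_1$,
\[
\Bigl|\int_{\bbS}\chi(\theta\cdot p)\,\partial_sR\Psi(\theta,\theta\cdot p)\,d\theta\Bigr|\le\frac{C_\chi M}{|p|}.
\]
\end{lemma}

\begin{proof}
The function $\partial_sR\Psi$ is Lipschitz in $s$. The integral is therefore the limit, as $\delta\to0$, of $\int\Psi(p-z)k_\delta(z)\,dz$, where
\[
k_\delta(z)=\int_{\bbS}\chi(\theta\cdot p)\,\eta_\delta'(\theta\cdot z)\,d\theta .
\]
Write $\theta=r\hat z+(1-r^2)^{1/2}e$, with $e$ on the unit circle of $z^\perp$, so that $d\theta=dr\,de$. If $|z|\ge2\delta$, integrate by parts in $r$. If $|z|<2\delta$, use $|\eta_\delta'|\le C\delta^{-2}$. In both cases $|k_\delta(z)|\le C_p|z|^{-2}$. Moreover, for $z\ne0$,
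\[
k_\delta(z)\to k(z)=-\frac{\hat z\cdot p}{|z|^2}\,\Gamma(|p\times\hat z|),\qquad\Gamma(\varrho)\defeq\int_0^{2\pi}\chi'(\varrho\cos\beta)\,d\beta .
\]
By dominated convergence, the integral in the statement equals $\int\Psi(p-z)k(z)\,dz$.

The function $\Gamma$ is bounded. For $\varrho>2s_2$, integration by parts gives
\[
\Gamma(\varrho)=2\int\frac{\chi'(s)\,ds}{(\varrho^2-s^2)^{1/2}}=-2\int\frac{s\chi(s)\,ds}{(\varrho^2-s^2)^{3/2}}=O(\varrho^{-3}).
\]
It thus suffices to show that
\[
|p|^2\int\Psi(p-z)\,|z|^{-2}\jp{p\times\hat z}^{-3}\,dz\le CM .
\]
We use polar coordinates in $z$ and the bound $\int_{\bbS}\jp{p\times e}^{-3}de\le C|p|^{-2}$. The region $|z|<1$ contributes at most $CM$, since $\Psi\le M$. The term $M\jp\cdot^{-5}$ contributes at most $CM$, since its integrals over lines are bounded by $CM$. Finally, if $|z|\ge1$ and $q=p-z$, then $|p|\le|z|(1+|q|)$. So $\Psi_1$ contributes at most $2\int\jp q^2\Psi_1\le2M$ on that region.
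\end{proof}

\end{document}
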